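# Graph reconstruction from path correlation data: separable vertices and the sharp noise threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkolaiko, Duffield, Ettehad and Manousakis proved that a routed network is determined by its exact path correlation data if it has no unused edge, no trivial vertex and no separable vertex. We strengthen this theorem in two ways. First, for consistent routing we replace nonseparability by a strictly weaker condition that cannot be weakened further. It covers networks in which every internal vertex is separable, and it yields a polynomial-time test for realizability of the data. Second, under the original hypotheses, exact data are unnecessary. With $n$ terminals and edge weights at least $w$, the topology can be recovered whenever all errors are below $w/(4n-2)$, and this threshold is exact. For the larger class the threshold is exponentially small.

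## 1. Setting

Fix a set of $n\ge3$ *terminals*. A *network* is a finite directed graph containing the terminals, with positive edge weights and no loops or parallel edges, together with a *route* for each ordered pair $(s,r)$ of distinct terminals. The route is a simple directed path from the *source* $s$ to the *receiver* $r$ with no terminal in its interior. Other vertices are *internal*. Throughout, every edge and every internal vertex lies on a route.

We write $\Pi_x$ for the set of routes through $x$. The *topology* of a network is its unweighted graph together with its routes. Networks are identified up to renaming internal vertices.

A network is **consistent** if $P[x,z]=Q[x,z]$ whenever $x$ precedes $z$ on both of the routes $P$ and $Q$. Unique shortest paths, for any positive link costs, are consistent.

Two distinct routes are *adjacent* if they have the same source or the same receiver. A network is **locally consistent** if any two adjacent routes meet exactly in a common segment, possibly a single vertex, at their shared terminal. The other end of this segment is their *junction*. Consistency implies local consistency.

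The **path correlation data (PCD)** consist of the length $L(P)$ of every route and the length $c(P,Q)$ of the common segment of every adjacent pair. The junction of $P,Q$ is internal exactly when $c(P,Q)>0$.

As in [1], there are two models. The *general model* has no further restriction. In the *symmetric model*, the reverse $\bar P$ of each route $P$ is also a route, although weights may be asymmetric. All our results hold in both models.

In the symmetric model, consistency is exactly the standing assumption of [1, Definition 1] that any two routes have connected intersection. For asymmetric routing that wording needs interpretation, since opposite routes share both endpoints. Our definition is the directed version given in the companion paper [2].

The *passage* of a route at an internal vertex is the pair (predecessor, successor). It is ordered in the general model and unordered in the symmetric model. Two routes are *partners* if they are adjacent or, in the symmetric model, reverses of each other. The conditions of [1] can now be stated as follows.

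- An internal vertex $x$ is **trivial** if all routes in $\Pi_x$ have the same passage at $x$.
- It is **separable** if $\Pi_x$ is not connected under the partner relation.
- A locally consistent network is **compliant** if it has no trivial or separable vertex.

It is useful to view routes as joining *ports*. In the general model each terminal has a source port and a receiver port. In the symmetric model each terminal is one port. The number of ports is therefore
$$p=2n\ \text{ (general)},\qquad p=n\ \text{ (symmetric)}.$$
Let $H_x$ be the graph whose edges are the pairs of ports joined by a route through $x$, with isolated ports omitted. Then $x$ is nonseparable exactly when $H_x$ is connected.

In examples we specify some routes and then *pad* the network: each remaining pair $(s,r)$ gets a private edge $s\to r$ as its route. Padding preserves consistency and affects no internal vertex. The only new data are zeros and the lengths of the private edges.

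## 2. Previous and new results

### Previous results

The strongest reconstruction theorem I know for these data is due to Berkolaiko, Duffield, Ettehad and Manousakis [1, Theorem 2.1]: *a compliant network is determined by its exact PCD, by an explicit algorithm.* Their uniqueness proof uses only local consistency. They call nonseparability "the most important obstacle to overcome" and propose additional measurements to address it.

Ettehad, Duffield and Berkolaiko [2] fit inconsistent data by least squares and evaluate the resulting reconstruction by simulation. For binary trees and distance data, the optimal noise tolerance is half the minimum edge weight; see Atteson [3] and, for routing trees, Ni and Tatikonda [4]. I know of no earlier noise threshold for the networks of [1].

Other approaches use different data. Sabnis, Sitaraman and Towsley [5] infer general networks by optimization and prove exact recovery for trees. Smith, Jafarpour, Swami and Bullo [6] recover the routing matrix from higher-order cumulants.

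### New results

**Definition.** A *splitting* of a consistent network assigns to each vertex $x$ an equivalence relation $\sim_x$ on $\Pi_x$. There must be one class at each terminal, and the following must hold.

- **(S1)** Partners in $\Pi_x$ are equivalent at $x$.
- **(S2)** If $x,y,z$ occur in this order on both $P$ and $Q$, and $P\sim_xQ$ and $P\sim_zQ$, then $P\sim_yQ$.

An intersection of splittings is a splitting, so there is a finest one, denoted $\approx$. It is obtained by closing (S1) under transitivity and (S2). The network is **tight** if $\approx_x$ has one class for every $x$. A consistent network is **canonical** if it is tight and has no trivial vertex.

Nonseparability says that (S1) and transitivity already give one class. Thus every consistent compliant network is canonical.

**Theorem A (the optimal hypothesis).**

1. Every consistent network $N$ has the same PCD as exactly one canonical network $U(N)$. In particular, a canonical network is determined by its PCD. Moreover, $N$ is obtained from $U(N)$ by subdividing edges and then identifying vertices and the resulting parallel edges.
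2. A polynomial-time algorithm decides whether a given array is the PCD of a consistent network. If it is, the algorithm outputs the canonical network with these data.
3. For every even $n\ge10$ there is a canonical network with $n/2$ internal vertices, all of them separable. Its weights are symmetric and its routes are unique shortest paths.

By part 1, adding any further consistent network to the canonical class destroys uniqueness. Also, a set of routes has a common vertex in $U(N)$ if and only if it has one in every consistent network with the same data.

Theorem A also corrects a statement in [1]. That paper describes its conditions as necessary and asserts that every PCD class contains a compliant network. By part 1, no consistent compliant network has the data of the example in part 3. The reason is that splitting a separable vertex, as done in [1], preserves local consistency but can destroy consistency. The uniqueness statement of [1] is unaffected.

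The next theorem assumes only local consistency, so it applies to every network covered by the uniqueness proof in [1].

**Theorem B (the sharp noise threshold).** Let $p\ge5$. Consider compliant networks with all weights at least a known $w>0$. Suppose every PCD entry is given with absolute error at most $\varepsilon$.

1. If $\varepsilon<w/(2p-2)$, a polynomial-time algorithm recovers the topology exactly and every weight to within $(2p-2)\varepsilon$.
2. If $\varepsilon=w/(2p-2)$, no method can always recover the topology, even for consistent networks.
3. Suppose every $H_x$ has diameter at most $D$, where $3\le D\le p-1$. Then the algorithm recovers the topology for $\varepsilon<w/(2D+4)$, and no method always does so for $\varepsilon=w/(2D)$.

The exact threshold is thus $w/(4n-2)$ in the general model and $w/(2n-2)$ in the symmetric model.

**Theorem C (the cost of separable vertices).** For every $m\ge0$ there are two canonical networks on $n=34m+12$ terminals, with all weights at least $1$ and different topologies, whose PCD differ by at most $2^{-m}$ in every entry. On the other hand, the topology of every canonical network with weights at least $w$ can be recovered when $\varepsilon<3^{-2n^5}w/8$.

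We do not determine the exact exponent in Theorem C.

## 3. Proof of Theorem A

### 3.1 Existence

**Lemma 1.** Let $N$ be consistent. Splitting each vertex into its $\approx$-classes and then suppressing trivial vertices gives a canonical network with the same PCD.

*Proof.* Define $N^\sharp$ to have a vertex $(x,C)$ for each class $C$ of $\approx_x$. A route $P$ now visits $(x,[P]_x)$ in place of $x$. The edges are the consecutive pairs on these lifted routes, with the weights of the corresponding edges of $N$.

Suppose $(x,C)$ precedes $(z,C')$ on the lifts of both $P$ and $Q$. Then $P[x,z]=Q[x,z]$ in $N$, and by (S2) the lifts agree along this segment. So $N^\sharp$ is consistent. By (S1), adjacent routes keep their whole common segment, so the PCD are unchanged. In the symmetric model, (S1) also preserves symmetry.

To prove tightness, let $\sim'$ be a splitting of $N^\sharp$. Declare $P\sim_xQ$ when their lifts pass through the same vertex above $x$ and are $\sim'$-equivalent there. Conditions (S1) and (S2) hold for $\sim$ because they hold for $\approx$ and $\sim'$. Hence $\sim$ contains $\approx$, which means that $\sim'$ has one class at every vertex.

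Now let $M$ be any tight consistent network, and let $y$ be a trivial vertex with passage $(x,z)$. Routes are simple, so $x\ne z$. Consistency rules out an edge $x\to z$. Replace $x\to y\to z$ by one edge of the same total weight, and do the same in the reverse direction in the symmetric model. The resulting network $M'$ is consistent and has the same PCD.

Given a splitting $\sim$ of $M'$, extend it to $M$ by
$$P\sim_yQ\iff P\sim_xQ\ \text{ and }\ P\sim_zQ.$$
Condition (S1) is immediate. For (S2), suppose $P,Q$ are equivalent at both ends of a common segment. If one end is $y$, they are also equivalent at its neighbour in the segment. So (S2) in $M'$ makes them equivalent at every vertex of the segment other than $y$. If $y$ is interior to the segment, equivalence at $y$ follows from the definition.

The extension is therefore a splitting of $M$, so it has one class everywhere. Thus $M'$ is tight. Repeat until no trivial vertex remains. ∎

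Two features of this construction will be used in Section 5. It does not decrease the minimum weight. Also, if an adjacent pair $P,Q$ has internal junction $x$ in $N$, its junction in the new network is $(x,[P]_x)$. This vertex is never suppressed, because a junction is not trivial.

### 3.2 The algorithm

The *position* of a vertex on a route is its distance from the source along that route.

Let $J$ be the set of ordered adjacent pairs $j=(P,Q)$ with $c(P,Q)>0$. For each $j$ we build a partial function $f_j$ on routes, intended to give the positions of the junction of $j$. Initially
$$f_j(P)=\begin{cases}c(P,Q)&\text{if }P,Q\text{ have the same source},\\ L(P)-c(P,Q)&\text{if they have the same receiver.}\end{cases}$$
In the symmetric model, also initialize $f_j(\bar P)$ by applying this formula to $(\bar P,\bar Q)$.

Apply the following rules for as long as possible. In each rule, $j\in J$ and $P,Q$ are any routes such that $f_j(P)$ is defined and $f_j(Q)$ is not.

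- **(R1)** If $P,Q$ have the same source and $f_j(P)\le c(P,Q)$, set $f_j(Q)=f_j(P)$.
- **(R2)** If $P,Q$ have the same receiver and $L(P)-f_j(P)\le c(P,Q)$, set $f_j(Q)=f_j(P)+L(Q)-L(P)$.
- **(R3)** Suppose that for some $i,k\in J$, possibly equal, both $f_i$ and $f_k$ are defined at $P$ and $Q$, and
$$f_i(P)\le f_j(P)\le f_k(P),\qquad f_i(Q)\le f_k(Q).$$
Set $f_j(Q)=f_j(P)+f_i(Q)-f_i(P)$.

Rules (R1) and (R2) are the propagation rules of [1]. Rule (R3) is the new ingredient. It makes forced identifications, in the spirit of Stallings' foldings [7].

Each step defines a new value, so on any input there are at most $|J|n^2\le2n^5$ steps. Each step takes polynomially many additions and comparisons. Each new value is a signed sum of at most three earlier numbers, so bit lengths stay polynomial on rational input.

The output has one internal vertex for each distinct function $f_j$. The route $P$ visits the functions defined at $P$ in increasing order of $f_j(P)$. Edge weights are differences of consecutive positions, with the terminals at positions $0$ and $L(P)$.

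**Lemma 2.** On the PCD of a canonical network $N$, the output is $N$.

*Proof.* Let $x_j$ be the junction of $j$. By induction on the steps, whenever $f_j(P)$ is defined, $x_j$ lies on $P$ at position $f_j(P)$. This is clear for the initialization, (R1) and (R2). In (R3), consistency gives $P[x_i,x_k]=Q[x_i,x_k]$, and $x_j$ lies on this segment.

Let $A_j$ be the final domain of $f_j$. We must show that $A_j=\Pi_{x_j}$ and that every internal vertex is some $x_j$.

Let $y$ be internal. Call $P,Q\in\Pi_y$ *bracketed at $y$* if there are $i,k$ such that $P,Q\in A_i\cap A_k$ and $x_i,y,x_k$ occur in this order on both routes, with coincidences allowed. Let $\sim_y$ be the equivalence relation on $\Pi_y$ generated by partners and bracketed pairs. At terminals take one class.

*Claim 1. Each $A_j$ is a union of $\sim_{x_j}$-classes.*

No rule applies at termination. Hence $A_j$ is closed under adjacency within $\Pi_{x_j}$ and under bracketing at $x_j$.

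In the symmetric model we also need closure under reversal. Use induction on the time at which a value is defined, for all $j$ together. The initial values come in reverse pairs. Suppose $f_j(Q)$ is defined from $f_j(P)$. By induction $\bar P\in A_j$. For (R1) and (R2), the routes $\bar P,\bar Q$ are adjacent. For (R3), induction gives $\bar P,\bar Q\in A_i\cap A_k$, so they are bracketed at $x_j$. In either case $\bar Q\in A_j$. This proves Claim 1.

Call a $\sim_y$-class *marked* if it is contained in some $A_j$ with $x_j=y$.

*Claim 2. All routes of an unmarked class at an internal vertex $y$ have the same passage at $y$. They are also equivalent at both vertices of that passage.*

It suffices to treat a generating pair $P,Q$ in the class. By Claim 1, neither route belongs to any $A_j$ with $x_j=y$.

- If $P,Q$ are adjacent, then $y$ is not their junction, so it is interior to their common segment.
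- If they are bracketed by $i,k$, then $x_i\ne y\ne x_k$, so $y$ is interior to their common segment from $x_i$ to $x_k$.
- If $Q=\bar P$ in the symmetric model, their unordered passages agree.

In each case the passages agree. Each vertex of the passage is either a terminal or a vertex at which $P,Q$ are again a generating pair. This proves Claim 2.

*Claim 3. The family $\sim$ is a splitting.*

Condition (S1) holds by definition. Suppose (S2) fails for $P,Q$ at $y$. On their common segment, let $x$ be the last vertex before $y$ at which they are equivalent, and let $z$ be the first such vertex after $y$.

Both $x$ and $z$ are internal, since otherwise $P,Q$ would be adjacent and hence equivalent at $y$. The routes are inequivalent at the vertex after $x$ and at the vertex before $z$. By Claim 2, their classes at $x$ and $z$ are marked. So $P,Q$ are bracketed at $y$, a contradiction. This proves Claim 3.

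Since $N$ is tight, each $\Pi_y$ is a single $\sim_y$-class. Claim 1 gives $A_j=\Pi_{x_j}$. Since no internal vertex $y$ is trivial, Claim 2 shows that its class is marked, so $y=x_j$ for some $j$.

The $f_j$ are therefore exactly the position functions of the internal vertices. Distinct vertices have distinct position functions because weights are positive. ∎

The algorithm depends only on the data, so Lemmas 1 and 2 prove part 1.

For part 2, run the algorithm on the given array. Accept if the output is a consistent network in the chosen model whose PCD equal the array. This can be checked in polynomial time. By the two lemmas, every realizable array is accepted and yields its canonical network.

### 3.3 A canonical network whose internal vertices are all separable

Let $n=2k$ with $k\ge5$. Take a cycle with vertices $v_i$, $i\in\mathbb Z/k\mathbb Z$, and attach two terminals $a_i,b_i$ to each $v_i$. All these edges run in both directions and have weight $1$. Let $d$ denote distance in this graph. Route the pairs
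$$\{a_i,b_i\},\qquad\{a_i,a_{i+1}\},\qquad\{a_i,a_{i+2}\},\qquad\{b_i,b_{i+2}\}$$
in both directions along their shortest paths. These are unique because $k\ge5$. Pad every other pair $(s,r)$ with an edge of weight $d(s,r)-\tfrac12$.

A path from $s$ to $r$ through $h\ge1$ other terminals has length at least
$$d(s,r)+2h-\tfrac{h+1}2>d(s,r).$$
It follows that all routes are unique shortest paths in the padded graph, so the network is consistent. No $v_i$ is trivial.

The terminal pairs routed through $v_i$ are $b_{i-1}b_{i+1}$ and
$$a_ib_i,\quad a_ia_{i\pm1},\quad a_ia_{i\pm2},\quad b_ib_{i\pm2},\quad a_{i-1}a_{i+1}.\tag{1}$$
The pair $b_{i-1}b_{i+1}$ shares no terminal with any pair in (1). So $v_i$ is separable in both models.

The pairs in (1) form a connected graph containing a triangle, so its bipartite double cover is also connected. In either model, the corresponding routes therefore lie in one $\approx_{v_i}$-class.

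In particular, the routes $a_{i-1}\to a_{i+1}$ and $b_{i-1}\to b_{i+1}$ are equivalent at $v_{i-1}$ and at $v_{i+1}$. By (S2) they are equivalent at $v_i$. The same holds for their reverses. Hence the network is tight, which proves part 3. ∎

## 4. Proof of Theorem B

Write $uv$ for the route joining ports $u$ and $v$. In the symmetric model this denotes a route together with its reverse.

### 4.1 Finding the vertices

Every internal vertex $x$ of a compliant network is a junction. Otherwise any two partners in $\Pi_x$ would have the same passage, and nonseparability would make $x$ trivial.

For a port $u$ of $H_x$, let $\lambda(u)$ be the length of the part between $u$ and $x$ of any route $uv\in H_x$. This is well defined by local consistency. For $uv\in H_x$,
$$\lambda(v)=L(uv)-\lambda(u).\tag{2}$$
For any other route $uv'$ at $u$, put
$$\Delta=c(uv,uv')-\lambda(u).\tag{3}$$
This is the signed distance along $uv$ from $x$ to the junction of $uv,uv'$. Consequently:

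- either $\Delta=0$ or $|\Delta|\ge w$;
- $uv'\in H_x$ if and only if $\Delta\ge0$;
- the junction of $uv,uv'$ is $x$ if and only if $\Delta=0$.

An estimate of $\Delta$ with error below $w/2$ decides both questions.

In the symmetric model, keep two values of $\lambda(u)$, one for travel from $u$ and one for travel to $u$. Equation (2), applied in each direction, obtains each value at $v$ from the opposite value at $u$. In (3) use lengths for travel from $u$. The error bounds below are unchanged.

Each $c(P,Q)$ is zero or at least $w$, so we can recognize the adjacent pairs with an internal junction. Take such a pair, with shared port $u_0$ and junction $x$. Then $\lambda(u_0)$ is a data entry.

Explore $H_x$ by breadth-first search from $u_0$. To *process* a port $u$, use (3) to find all edges of $H_x$ at $u$ and all adjacent pairs at $u$ whose junction is $x$. Then use (2) to estimate $\lambda$ at each newly found port. Process only ports of depth at most $p-3$.

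At depth $k$, the error in $\lambda$ is at most $(k+1)\varepsilon$, and the error in $\Delta$ is at most $(k+2)\varepsilon$. For a processed port,
$$(k+2)\varepsilon\le(p-1)\varepsilon<w/2.$$
So by induction every decision is correct.

The depth restriction loses nothing. There are at least two ports of depth $1$. Hence a port of depth at least $p-2$ exists only if its depth is exactly $p-2$ and the layers have sizes $1,2,1,\dots,1$. Since $p\ge5$, that port is a leaf of $H_x$. Its only edge and its value of $\lambda$ are found from its neighbour, and no adjacent pair at that port has junction $x$.

The search thus finds $H_x$ and all pairs with junction $x$. It also finds the position of $x$ on every route through it, to within $(p-1)\varepsilon$.

Run the search from every pair with an internal junction. Two searches describe the same vertex exactly when their lists of pairs agree. We now know all internal vertices and the routes through each.

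### 4.2 Ordering the vertices

Sorting the estimated positions could add two accumulated errors. We instead determine the order without using any numerical data.

Let $x\ne y$ be internal vertices. Let $C$ be a component of the graph formed by the edges common to $H_x$ and $H_y$. If $uv,uv'\in C$, then both $x$ and $y$ lie on the common segment of these routes. Their order on one route therefore determines their order on the other. It suffices to find the order on one route of $C$.

- If $C=H_x$, take a pair $uv,uv'$ with junction $x$. Both routes contain $y$, so $y$ is nearer to $u$ than $x$ is.
- If $C\ne H_x$, connectedness of $H_x$ gives $uv\in C$ and $uv'\in H_x\setminus H_y$. Then $x$ lies on the common segment of these routes and $y$ does not. So on $uv$, the vertex $x$ is nearer to $u$.

This recovers the topology in polynomial time. Each weight is a difference of two positions, so its error is at most $2(p-1)\varepsilon$. Part 1 follows.

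Under the diameter assumption, every depth is at most $D$. All decisions are then correct when $(D+2)\varepsilon<w/2$, which gives the positive half of part 3.

### 4.3 Sharpness

Let $4\le q\le p$. Choose distinct ports $t_1,\dots,t_q$ such that consecutive ports are joined by a route. In the general model, take $t_{2i-1}$ to be the source port of terminal $i$, and $t_{2i}$ to be the receiver port of terminal $i+2$ modulo $n$.

Put $\delta=w/(q-1)$. For $\theta\in\{0,1\}$ define points on the real line by
$$y_i=\xi_i+\theta(i-1)\delta,\qquad \xi_1=\xi_q=0,\qquad \xi_i=(-1)^i\,2iw\quad(1<i<q).$$
For $\theta=0$, the points $y_1$ and $y_q$ coincide and form one vertex. For $\theta=1$, they are at distance $w$.

Join neighbouring points by edges whose weights are their distances. Attach $t_i$ to $y_i$ by an edge of weight $w$, and route each $t_it_{i+1}$ along the line. In the general model all these routes travel to the right, and we orient the edges accordingly. In the symmetric model, use both directions with equal weights.

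Suppress the two extreme points, which are trivial, and pad with edges of weight $w$. Call the result $N_\theta$. The specified routes are paths in a tree whose leaves are the ports, so $N_\theta$ is consistent. Its weights are at least $w$, and it has no trivial vertex.

Let $I_i$ be the interval with endpoints $y_i,y_{i+1}$. For both values of $\theta$,
$$I_1\subset I_2\subset\dots\subset I_{q-2}\supset I_{q-1}.$$
The intervals containing any given point therefore have consecutive indices. So each $H_x$ is a path with at most $q-1$ edges, and $N_\theta$ is compliant.

Every data entry that depends on $\theta$ has the form $2w+|I_i|$ or $w+|I_i|$, with $i$ independent of $\theta$. Each $|I_i|$ changes by exactly $\delta$ in absolute value. The average of the two data arrays is thus within $\delta/2=w/(2q-2)$ of both.

However, $N_1$ has one more vertex than $N_0$. Taking $q=p$ proves part 2, and taking $q=D+1$ completes part 3. ∎

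## 5. Proof of Theorem C

### 5.1 The positive statement

Run the algorithm of Section 3.2 on the noisy data, treating numbers that differ by less than $w/2$ as equal. Every comparison in the exact run amounts to comparing the positions of two vertices on one route. Its true difference is therefore zero or at least $w$ in absolute value.

Initial values have error at most $2\varepsilon$, and each step at most triples the error bound. Every comparison then has error at most $4\cdot3^{2n^5}\varepsilon<w/2$. The noisy run makes the same decisions as the exact run and returns the correct topology.

### 5.2 Strands, taps and cables

For the negative statement we construct a topology with a signed edge labelling $g$. Every PCD entry, computed with $g$ in place of the weights, will have absolute value at most $1$. One edge will have label $2^m$. We first work in the general model.

A *strand* is a route with its own new source and receiver.

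An *out-tap* at $v$, on one or two strands through $v$, adds a new terminal $t$ and an edge $v\to t$ with label $0$. For each tapped strand, it adds the route that follows the strand from its source to $v$ and then goes to $t$. An *in-tap* is the mirror image: its routes go from a new terminal to $v$ and then follow the tapped strands to their receivers.

Let $\pi_P(v)$ be the $g$-length of the strand $P$ from its source to $v$. We maintain three properties.

1. Two strands are disjoint or meet in a single common subpath.
2. Every strand has total $g$-length $0$, and $|\pi_P(v)|\le1$ whenever $P$ is tapped at $v$.
3. For a tap on two strands, the common segment of its two routes has $g$-length $0$.

Before padding, every terminal has just one edge, and the internal part of every route is a subpath of a strand. By property 1, any two routes are disjoint or meet in one common subpath. This gives consistency.

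Properties 2 and 3 bound all PCD entries of $g$ by $1$ in absolute value. Indeed, a tap route has $g$-length $\pm\pi_P(v)$. Two routes sharing a terminal of a strand $P$ have their junction at a vertex $v$ where $P$ is tapped, so their entry is also $\pm\pi_P(v)$. The remaining adjacent pairs are covered by property 3.

A *cable of offset $\tau$* is a triple $(e,P,Q)$. Here $e$ is an edge between internal vertices, used by the strands $P$ and $Q$, and at both ends of $e$
$$P\approx Q\qquad\text{and}\qquad\pi_Q-\pi_P=\tau.$$

Relations derived from (S1), (S2) and transitivity persist when we subdivide edges or add routes. Also, a tap on $P,Q$ gives $P\approx_xQ$ at every internal vertex $x$ common to its two routes, by three applications of (S1).

To start, take two strands $P,Q$ whose internal vertices are $u,v$, and put an out-tap on both at $v$. Label the first and last edges of $Q$ by $1$ and $-1$, and all other edges by $0$. This gives a cable of offset $1$. Take two disjoint copies, using $10$ terminals in all.

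### 5.3 Doubling the offset

Suppose $(e,P,Q)$ and $(e',P',Q')$ are cables of offset $\tau$, and no strand uses both $e$ and $e'$. Subdivide these edges with new vertices in the following orders:
$$e:\ \alpha_1,\beta_1,\gamma_1,\alpha_2,\beta_2,\gamma_2,\qquad\qquad e':\ \gamma_1',\beta_1',\alpha_1',\gamma_2',\beta_2',\alpha_2'.$$
Label the pieces of $e$, keeping their total equal to $g(e)$, so that
$$\pi_P(\alpha_i)=\pi_P(\gamma_i)=0,\qquad\pi_P(\beta_i)=-\tau.$$
Then $\pi_Q(\beta_i)=0$. Do the same on $e'$ with all symbols primed.

Add new vertices $u,v$. For $i=1,2$, add two strands with internal vertices
$$R_i:\ \alpha_i,\beta_i,\gamma_i,u,v,\gamma_i',\beta_i',\alpha_i',\qquad\qquad S_i:\ \beta_i,\gamma_i,u,v,\gamma_i',\beta_i'.$$
Set $g(\gamma_1u)=-\tau$ and $g(v\gamma_1')=\tau$. Give label $0$ to all other edges added with these strands. Finally, add nine taps:

- out-taps on $P,R_i$ at $\gamma_i$ and on $Q,S_i$ at $\beta_i$, for $i=1,2$;
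- in-taps on $P',R_i$ at $\gamma_i'$ and on $Q',S_i$ at $\beta_i'$, for $i=1,2$;
- an out-tap on $S_1,R_2$ at $v$.

Property 1 is preserved. An old strand meets a new strand only within $e$ or within $e'$, and never within both. New strands with different indices meet exactly in $uv$. The strands $R_i,S_i$ meet in the internal part of $S_i$.

Summing the labels shows that $\pi_{R_i}$ vanishes at $\alpha_i,\gamma_i,\gamma_i',\alpha_i'$, and that $\pi_{S_i}$ vanishes at $\beta_i,\beta_i'$. At both $u$ and $v$,
$$\pi_{R_1}=-\tau,\qquad\pi_{S_1}=\pi_{R_2}=0,\qquad\pi_{S_2}=\tau.\tag{4}$$
These values give property 2.

For the new taps, the internal common segments are $\alpha_i\beta_i\gamma_i$, the vertex $\beta_i$, the segment $\gamma_i'\beta_i'\alpha_i'$, the vertex $\beta_i'$, and the edge $uv$. Each has $g$-length $0$, which gives property 3.

At $\beta_i$ we have
$$R_i\approx P\approx Q\approx S_i.$$
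The outer relations come from the taps. The middle one follows from (S2) and the two ends of $e$. Likewise $R_i\approx S_i$ at $\beta_i'$, so (S2) gives $R_i\approx S_i$ at $u$ and $v$. The last tap gives $S_1\approx R_2$ at both of these vertices.

Hence $R_1\approx S_2$ at $u$ and $v$. By (4), the triple $(uv,R_1,S_2)$ is a cable of offset $2\tau$.

This construction adds $17$ terminals. Perform it twice, on disjoint stretches of $e$ and of $e'$. The strands of the two copies are disjoint. So for $34$ terminals we obtain two cables of offset $2\tau$ with no strand using both, and the construction can be repeated.

### 5.4 The two networks

After $m$ rounds, take a cable $(e,P,Q)$ of offset $2^m$. Subdivide $e$ by vertices $y,y'$, in this order, with labels chosen so that $\pi_Q(y)=\pi_P(y')=0$. Then $g(yy')=2^m$.

Add an out-tap on $Q$ alone at $y$, and an out-tap on $P$ alone at $y'$. Properties 1–3 still hold, and there are $34m+12$ terminals.

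For the symmetric model, now add the reverses of all edges and routes, with equal labels in both directions. Intersections of routes remain connected. Each terminal previously served only as a source or only as a receiver, so every new data entry duplicates an old one. In either model, pad with edges of label $0$.

Let $W$ equal $1+\max|g|$ on all edges except those between $y$ and $y'$, where $W=0$. Define two networks.

- $N_0$ has weights $W$, with $y$ and $y'$ contracted to one vertex carrying both taps.
- $N_1$ has weights $W+2^{-m}g$.

Both satisfy property 1 and are therefore consistent. All their weights are at least $1$. The data are linear in the weights, so their PCD differ by at most $2^{-m}$ in every entry. By Lemma 1, the same bounds hold for the canonical networks $U(N_0)$ and $U(N_1)$.

Consider the junction of $P$ with its last added tap route, and the corresponding junction of $Q$. In $N_0$ these are the same vertex, and $P\approx Q$ there by (S2). They therefore coincide in $U(N_0)$. In $N_1$ they are distinct, so they remain distinct in $U(N_1)$. The two canonical networks have different topologies. ∎
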